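\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\am}{\mathbf{AM}}
\newcommand{\ma}{\mathbf{MA}}
\newcommand{\ph}{\mathbf{PH}}
\newcommand{\ch}{\mathbf{CH}}
\newcommand{\PP}{\mathbf{PP}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{The Limits of Reduction Modulo Primes:\\
Black-Box Lower Bounds for the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main Results}

Koiran's algorithm decides whether a polynomial system has a complex root by
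looking for roots modulo primes \cite{hnam}. Under the Generalized Riemann
Hypothesis (GRH), this places complex feasibility and complex dimension in the
polynomial hierarchy $\ph$ \cite{hnam,dim}. Thirty years later, no such result
is known in positive characteristic, for Zariski closures, for irreducibility,
or for sentences with one quantifier alternation. We prove that none of these
extensions can be obtained by an algorithm which, like Koiran's, uses the
equations only by evaluating them in finite rings. We also prove that, in the
same setting, the class $\am$ in Koiran's theorem cannot be lowered to $\ma$.
The lower bounds are unconditional and exponential in the logarithm of the
degree, and they already hold in one or two variables.

Let $F=(f_1,\ldots,f_m)$ with $f_i\in\Z[x_1,\ldots,x_n]$. Write $Z_F$ for its
complex zero set and $\delta(Z_F)$ for the sum of the degrees of the irreducible
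components of $Z_F$. We say that $F$ has {\bf scale} $D$ if every $f_i$ has
degree at most $D$ and coefficients of absolute value at most $2^D$. A system
given by a sparse encoding or a straight-line program of size $s$ has scale
$2^{O(s)}$. So the natural goal is complexity polynomial in $\log D$. All
logarithms are in base $2$.

\begin{dfn}
A {\bf query} consists of an index $i$, a finite nonzero commutative ring $A$,
and a point $z\in A^n$. Its answer is $f_i(z)$ and its cost is $\log|A|$. A
{\bf $T$-test} is a deterministic procedure which makes adaptive queries of
total cost at most $T$ and then accepts or rejects.

A {\bf black-box $\Sigma_k$ algorithm of cost $T$} is a family of $T$-tests
$\mathcal{T}_{w_1,\ldots,w_k}$, indexed by $w_i\in\{0,1\}^T$. It accepts $F$ iff
\[ \exists w_1\,\forall w_2\,\exists w_3\cdots\quad
\mathcal{T}_{w_1,\ldots,w_k}\text{ accepts }F. \]
A {\bf majority-$\Sigma_k$ algorithm} has the additional leading quantifier
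``for more than half of all $w_0\in\{0,1\}^T$.'' An algorithm {\bf decides} a
property at scale $D$ if it is correct on all systems of scale $D$ with the
given $m$ and $n$.
\end{dfn}

The tests may depend on $D$ in any way, and computation between queries is free.
Since $A$ need not be a field, a test can evaluate derivatives and can work with
truncated power series or truncated $p$-adic numbers. For fixed $k$ and $T$
polynomial in $\log D$, the two kinds of algorithms model $\ph$ and $\PP^{\ph}$.

Koiran's algorithm, in the explicit form given by Rojas \cite[Thm.\ 2 and Sec.\
1.2]{rojas}, fits this definition. Arthur picks a random interval of integers
from a list which depends only on $m$, $n$ and the scale. Merlin supplies a
prime $p$ in that interval and a point of $(\Z/p\Z)^n$, and Arthur evaluates $F$
there. For fixed $m$ and $n$, and under GRH, the cost is $O(\log D)$. Our first
theorem shows that five closely related problems behave very differently.

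\begin{thm}
\label{main:five}
There is an absolute constant $c>0$ with the following property. For every
$k\geq1$ and all sufficiently large $D$, each of the following problems requires
cost at least $D^{c/k}$ for black-box majority-$\Sigma_k$ algorithms at scale $D$.
\begin{itemize}
\item[(a)] {\bf Feasibility in characteristic $p$.} For a fixed prime $p$,
decide whether two univariate polynomials have a common root in
$\overline{\F}_p$.
\item[(b)] {\bf Zariski closure.} For a fixed algebraically closed field $K$,
decide whether the origin lies in the closure of the image of $F:K^2\to K^3$.
\item[(c)] {\bf Irreducibility and local dimension.} For three polynomials in
two variables, decide whether $Z_F$ is irreducible. The same holds for deciding
whether $Z_F$ is connected, whether it is equidimensional, or whether the origin
is an isolated point.
\item[(d)] {\bf Real feasibility.} Decide whether a univariate polynomial has a
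real root.
\end{itemize}
Furthermore, for fixed $\varepsilon\in(0,1)$, cost at least $D^{c\varepsilon/k}$
is required for the following problem.
\begin{itemize}
\item[(e)] {\bf Approximate geometric degree.} For one univariate polynomial,
distinguish $\delta(Z_F)\leq D^{\varepsilon}$ from $\delta(Z_F)=D$.
\end{itemize}
\end{thm}

Part (a) is an exponential separation between the Nullstellensatz in
characteristic $p$ and (under GRH) the Nullstellensatz in characteristic $0$. It
holds even with a majority quantifier, so the first level of the counting
hierarchy does not suffice either. The exponent $c/k$ has the right order in $k$
(see remark \ref{rem:tight}).

Over $\C$, one might hope to apply Koiran's idea to one quantifier block at a
time. This fails at the second block.

\begin{thm}
\label{main:alt}
Following the notation above, every black-box $\Sigma_k$ algorithm which decides
\[ \forall y\in\C\;\;\exists x\in\C\qquad f_1(x,y)=f_2(x,y)=0 \]
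at scale $D$ has cost at least $D^{c/k}$.
\end{thm}

For complex feasibility itself, the order of the two moves in Koiran's protocol
is essential. A {\bf black-box $\ma$ protocol of cost $T$} is a family of
$T$-tests $\mathcal{T}_{w,\rho}$ with $w,\rho\in\{0,1\}^T$. On a yes-instance,
some $w$ must lead to acceptance for at least $2/3$ of all $\rho$. On a
no-instance, every $w$ must lead to acceptance for at most $1/3$ of all $\rho$.

\begin{thm}
\label{main:ma}
For all sufficiently large $D$, every black-box $\ma$ protocol which decides at
scale $D$ whether two univariate polynomials have a common complex root has cost
at least $D^c$.
\end{thm}

In the language of relativization, we obtain the following.

\begin{cor}
\label{cor:oracle}
For each problem of theorem \ref{main:five} there is a sequence of instances
$F_s$ of scale $2^s$ such that, relative to the oracle which answers queries to
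the $F_s$, the language $\{1^s \mid F_s\text{ is a yes-instance}\}$ is not in
$\PP^{\ph}$. The same holds for the problem of theorem \ref{main:alt} and the
class $\ph$, and for that of theorem \ref{main:ma} and the class $\ma$.
\end{cor}

We do {\bf not} settle whether these problems lie in $\ph$ when the equations
are given explicitly. Our hard instances have no short description. What we
prove is that a positive answer must use the description of the input for more
than evaluation in finite rings and bounds on degrees and heights.

All three theorems rest on one statement about random polynomials, theorem
\ref{thm:random} in section \ref{sec:proofs}, whose proof is in the appendix. We
first compare our results with earlier work and give an example.

\subsection{Related Results}

Andrews, Garg and Schost recently placed the Nullstellensatz in the counting
hierarchy $\ch$, both over the rationals and over finite fields \cite{ags}. The
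same bound is now known for Zariski closures of images \cite{bstw,ahps,agos},
for the geometric degree and for membership in equidimensional components
\cite{agos}, and for real feasibility \cite{oai,meiburg}. There are also recent
claims which would remove GRH from Koiran's theorem; see the discussion in
\cite[Sec.\ 1]{agos}. None of our lower bounds depends on GRH or on those claims.

These advances leave open which of the problems can be brought down to $\ph$.
The gap between characteristic $0$ and characteristic $p$ is emphasized in
\cite[Sec.\ 1.1]{ags}. Problem (b) is the {\bf approximate polynomial
satisfiability} problem of Guo, Saxena and Sinhababu \cite{gss}. A $\ph$
algorithm for it would certify hitting sets for the closure of $\mathbf{VP}$
within $\ph$, a question recalled in \cite[Sec.\ 1.1]{bstw}. Garg, Oliveira and
Saxena \cite{gos} test primality in $\ph$, under GRH, for ideals which are
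radical or equidimensional Cohen--Macaulay. Our instances for (c) are of neither
kind, and they show that a black-box test needs some such hypothesis. Rojas
\cite[Sec.\ 1.1]{rojas} raised the problem of approximating $\delta(Z_F)$, and
(e) shows that alternation gives essentially no help with this in the black-box
setting. We know of no earlier black-box lower bound against $\ph$ for any of
these problems.

Computing with black boxes for polynomials is a standard model \cite{kt}. It
differs from the algebrization of Aaronson and Wigderson \cite{aw}, where the
oracles have polynomial degree and many variables. Our oracles have few
variables and, like sparse polynomials and straight-line programs, exponential
degree. We make no claim about the low-degree model.

The Boolean tools we use are known. The passage from alternation to
bounded-depth circuits is due to Furst, Saxe and Sipser \cite{fss}, and a
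majority quantifier is removed by averaging as in \cite{hmpst}. The essential
input is Braverman's theorem \cite{braverman}, sharpened by Tal \cite{tal}, that
bounded independence fools such circuits. We combine it with the classical fact
that the values of a random polynomial have bounded independence. Lemma
\ref{lemma:plant} is a variant of known statements that bounded-depth circuits
are insensitive to sparse random changes; compare \cite{aik}. For Boolean
oracles, $\am$ and $\ma$ were separated by Santha \cite{santha}. Our
contribution is the construction of algebraic sets which differ geometrically
but to which these tools apply, simultaneously in all small finite rings.

\subsection{A Univariate Example}

The polynomial $w=x^{2\cdot3^{100}}+x^{3^{100}}+1$ is irreducible over $\F_2$.
Choose $r\in\F_2[x]$ uniformly among the polynomials of degree less than
$3^{100}$, and compare the systems
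\[ (w,\;wr)\qquad\text{and}\qquad(w,\;wr+1). \]
The first has $2\cdot3^{100}$ roots in $\overline{\F}_2$ and the second has none.
Suppose we evaluate them at a million points, each in an extension of $\F_2$ of
degree at most a million. Let $g$ be the least common multiple of the minimal
polynomials of these points. Then $w$ is a unit modulo $g$, and $r$ is uniform
modulo $g$. So both systems give exactly the same distribution of answers.

An alternating algorithm has access to all the evaluations, which together
determine $r$, so this observation is not yet a lower bound. Braverman's theorem
turns it into one. Over $\C$ the example breaks down, because under GRH an
irreducible integer polynomial has roots modulo many small primes. For this
reason theorems \ref{main:alt} and \ref{main:ma} need a further idea: the
difference between the two instances will be present at almost every prime, but
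in a place which the algorithm cannot find.

\section{Proofs of Our Results: Theorems \ref{main:five}, \ref{main:alt} and
\ref{main:ma}}
\label{sec:proofs}

Fix $k\geq1$ and a sufficiently small absolute constant $\gamma>0$. Unless
stated otherwise, put
\[ N:=\lfloor D/5\rfloor,\qquad T:=\lfloor N^{\gamma/k}\rfloor, \]
and assume that $D$ is large in terms of $k$ (and of $p$ or $\varepsilon$, where
these occur). We will show that no algorithm of cost $T$ exists. By padding,
none of smaller cost exists either, so we may take $c=\gamma/2$.

Let $R$ be one of $\Z$, $\Z[x]$, $\Z[x,y]$. Call a maximal ideal $\fm\subset R$
{\bf small} if $|R/\fm|\leq2^T$. There are at most
$\sum_{q\leq2^T}q^2\leq2^{3T}$ small maximal ideals. Each is generated by three
elements, so $R/\fm^T$ has length at most $T^3$ and at most $2^{T^4}$ elements.

\begin{dfn}
The {\bf view} of $f\in R$ is the table whose entry at a small maximal ideal
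$\fm$ is $f\bmod\fm^T$. The view of a tuple is the union of the views of its
members. A {\bf circuit on a table} is an unbounded fan-in AND/OR circuit whose
inputs are the indicators ``this entry has this value'' and their negations.
\end{dfn}

Consider a query $(i,A,z)$ of cost at most $T$, and let $I$ be the kernel of
evaluation at $z$. The ring $R/I$ is a product of at most $\log|A|$ local rings,
each of length at most $T$. So $I$ contains $\prod\fm^T$, the product being over
at most $\log|A|$ small maximal ideals. By the Chinese Remainder Theorem, the
answer is determined by the corresponding entries of the view. Hence every
$T$-test is a decision tree which reads at most $T$ entries. Writing the trees
in disjunctive normal form, we see that
\begin{equation}
\label{eq:circuit}
\text{a $\Sigma_k$ algorithm of cost $T$ is a circuit of depth $k+2$ and size
$\leq2^{T^6}$ on the view of $F$.}
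\end{equation}

\begin{dfn}
A {\bf seed} is a random element of $\Z$, $\Z[x]$ or $\Z[x,y]$, of degree less
than $N$ in each variable, whose coefficients are independent and uniform in
$\{0,\ldots,2^N-1\}$. Different seeds are always independent.
\end{dfn}

\begin{thm}
\label{thm:random}
Let $X$ be the joint view of at most seven seeds, and let $U$ be a table of the
same shape with independent uniform entries.
\begin{itemize}
\item[(1)] Any $\lfloor\sqrt N\rfloor$ entries of $X$ are within statistical
distance $2^{-N/2}$ of the same entries of $U$.
\item[(2)] For every circuit of depth at most $k+4$ and size at most $2^{T^7}$,
the probabilities of accepting $X$ and $U$ differ by at most $2^{-4T}$.
\end{itemize}
\end{thm}

Each of our hard systems $F$ has at most three members, built from at most seven
seeds and some fixed polynomials by ring operations. The entry of $F$ at $\fm$
is then a function of one entry of each seed, namely the entry at the
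contraction of $\fm$ to the ring containing that seed. (This contraction is
again a small maximal ideal.) Applying these functions to $U$ in place of $X$
gives a random table which we call the {\bf idealized view} of $F$. Each
function has a disjunctive normal form with at most $2^{7T^4}$ terms. So
(\ref{eq:circuit}) and theorem \ref{thm:random} imply that
\begin{equation}
\label{eq:ideal}
\begin{array}{c}
\text{a $\Sigma_k$ algorithm of cost $T$ accepts the view and the idealized
view of $F$}\\
\text{with probabilities which differ by at most $2^{-4T}$.}
\end{array}
\end{equation}

We will often use the following observation. If $u$ is a seed and
$\alpha,\beta,z$ are fixed, with $\beta\neq0$ and $z$ a complex point, then
\begin{equation}
\label{eq:miss}
\Pr[\alpha+\beta u(z)=0]\leq2^{-N}.
\end{equation}
To see this, condition on all coefficients of $u$ except the constant term. That
the systems below have scale $D$ is immediate from their definitions.

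\subsection{The Proof of Theorem \ref{main:five}}

\begin{lemma}
\label{lemma:same}
Let $F_0$ and $F_1$ be systems built from seeds as above, whose idealized views
have the same distribution. Suppose that one is a yes-instance and the other a
no-instance of some problem, each with probability at least $1-2^{-4T}$. Then no
majority-$\Sigma_k$ algorithm of cost $T$ decides the problem.
\end{lemma}

\noindent{\bf Proof:}
Let $\mu(F)$ be the fraction of strings $w_0$ for which the remaining $\Sigma_k$
algorithm accepts $F$. It is at least $\frac12+2^{-T}$ on yes-instances and at
most $\frac12$ on no-instances. Hence
$|\E\mu(F_0)-\E\mu(F_1)|\geq2^{-T}-2\cdot2^{-4T}$. But (\ref{eq:ideal}), applied
for each $w_0$, bounds this difference by $2\cdot2^{-4T}$. \qed

\medskip
\noindent{\bf Proof of Part (a):}
Fix a monic $w\in\Z[x]$ of degree $N$, with coefficients in $\{0,\ldots,p-1\}$,
which is irreducible modulo $p$. With seeds $r_1,r_2\in\Z[x]$, let
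\[ F_e:=(w,\;e+pr_1+wr_2),\qquad e\in\{0,1\}. \]
Then $F_0$ has a root in $\overline{\F}_p$ and $F_1$ has none. The maximal ideal
$(p,w)$ has index $p^N>2^T$. So $p$ and $w$ generate the unit ideal of
$\Z[x]/\fm^T$ for every small $\fm$, whatever its characteristic. In both
idealized views, the entries of the second polynomial are therefore independent
and uniform, and lemma \ref{lemma:same} applies. \qed

\medskip
\noindent{\bf Proof of Part (b):}
With a seed $r\in\Z[x]$, let
\[ F_e:=\bigl(x,\;xy-1,\;x^Ny^N(e+x\,r(x))\bigr),\qquad e\in\{0,1\}. \]
For $x\neq0$ we have $F_0(x,1/x)=(x,0,x\,r(x))$, so the origin is in the closure
of the image of $F_0$. The image of $F_1$ lies in the hypersurface
$z_3=(z_2+1)^N(1+z_1r(z_1))$, which misses the origin.

At a small $\fm$ containing $x$, the entry of the third polynomial is zero in
both systems, since $N\geq T$. At every small $\fn\subset\Z[x]$ not containing
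$x$, add $x^{-1}$ to the entry of $r$. This preserves the distribution of $U$
and turns the idealized view of $F_0$ into that of $F_1$. \qed

\medskip
\noindent{\bf Proof of Part (c):}
Take seeds $r\in\Z[x]$ and $u_i,v_i\in\Z[x,y]$ for $i=1,2,3$. Put
\[ h_0:=y-x\,r(x),\qquad h_1:=xy-1-x^2r(x),\qquad g_i:=x^Nu_i+y^Nv_i, \]
and $F_e:=(h_eg_1,h_eg_2,h_eg_3)$.

By (\ref{eq:miss}), each $g_i$ vanishes at a given point other than the origin
with probability at most $2^{-N}$. We apply this three times. First, $g_1$ is
nonzero. Second, $g_2$ vanishes identically on none of the at most $3N$
components of the curve $g_1=0$. Third, $g_3$ vanishes at none of the at most
$9N^2$ common roots of $g_1$ and $g_2$, apart from the origin. So, except with
probability $13N^22^{-N}$, the origin is the only common root of the $g_i$. In
that case $Z_{F_0}$ is an irreducible curve through the origin, while $Z_{F_1}$
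is the disjoint union of a curve and the origin. These sets differ in all four
properties listed in (c).

Given the entries of $r$, the idealized entries of $F_e$ at $\fm$ are
independent and uniform in the ideal
\[ J_{e,\fm}:=h_e\cdot(x^N,y^N)\subseteq\Z[x,y]/\fm^T. \]
If $x,y\in\fm$ then both ideals are zero. If $x\in\fm$ and $y\notin\fm$ then
$h_0\equiv y$ and $h_1\equiv-1$ modulo $\fm$, so both are the unit ideal. If
$x\notin\fm$ then $h_1=x\bigl(y-x(r+x^{-2})\bigr)$. Thus adding $x^{-2}$ to the
entry of $r$ at every small $\fn\not\ni x$ turns the family $(J_{0,\fm})$ into
the family $(J_{1,\fm})$. The idealized views therefore have the same
distribution. \qed

\medskip
\noindent{\bf Proofs of Parts (d) and (e):}
For (d), take a seed $a\in\Z$ and compare $x^2-a$ with $x^2-a+2^N$. Only the
first has a real root, and a translation of the entries of $a$ turns one
idealized view into the other.

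For (e), use $N:=\lfloor D^\varepsilon\rfloor$ and define $T$ from $N$ as
before. Take a seed $r\in\Z[x]$ and compare $x^N+r$ with $x^D+r$. Both idealized
views are uniform. Once the other coefficients are fixed, fewer than $D$ values
of the constant term produce a multiple root. So the two polynomials have $N$
and $D$ distinct roots respectively, each with probability at least $1-D2^{-N}$.
\qed

\begin{rem}
\label{rem:tight}
The bound in (a) is optimal up to the value of $c$. The coefficients modulo $p$
can be interpolated from $O(D)$ values in a field of size $O(D)$, and univariate
resultants have polynomial-size threshold circuits of constant depth (see
\cite{anw} and \cite[Sec.\ 1.3]{ags}). So the problem has a Boolean formula of
depth $O(\log D)$ in the bits of these values. Cut the formula into $k$ layers.
In each layer, guess the values of the gates feeding the current gate, and
choose one of them universally to check. This uses $2k$ quantifiers and has cost
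$D^{O(1/k)}$. \qed
\end{rem}

\subsection{The Proof of Theorem \ref{main:alt}}

We compare a random plane curve with one which avoids a hidden line $y=y_0$. The
line is visible modulo every large prime. However, a random curve also has no
small points on a noticeable fraction of all such lines, so one more empty line
will go undetected.

Let $B:=\lfloor\sqrt N\rfloor$ and let $P\leq4^B$ be the product of the primes
up to $B$. Take seeds $a\in\Z$ and $r,u_1,u_2\in\Z[x,y]$, and put
\[ \ell:=P(y-a)-1,\qquad h_1:=r,\qquad h_0:=1+\ell r,\qquad
F_e:=(h_eu_1,h_eu_2). \]

\noindent{\bf Step 1: The sentence is true for $F_1$ and false for $F_0$.}
The coefficients of $x$ and $x^2$ in $r$ are independent random polynomials in
$y$. By (\ref{eq:miss}), they have no common root except with probability
$N2^{-N}$. If they have none, then $r(x,y)$ is nonconstant in $x$ for every
$y\in\C$, and the sentence holds for $F_1$. At $y_0:=a+1/P$ we have
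$h_0(x,y_0)=1$. Also, $u_1(x,y_0)$ and $u_2(x,y_0)$ have no common root except
with probability $N2^{-N}$. If they have none, the sentence fails for $F_0$.

Suppose now that an algorithm of cost $T$ exists. By (\ref{eq:circuit}) and
(\ref{eq:ideal}), some circuit of depth $k+2$ and size at most $2^{T^6}$ accepts
the idealized views of $F_1$ and $F_0$ with probabilities $1-o(1)$ and $o(1)$
respectively.

\medskip
\noindent{\bf Step 2: Describe the idealized views.}
Let $J_\fm$ be the ideal of $\Z[x,y]/\fm^T$ generated by the idealized entry of
$h_e$. Given all the $J_\fm$, the entries of $F_e$ are independent and uniform
in these ideals.

For $e=1$, the $J_\fm$ are independent, and each is generated by a uniform
element. For $e=0$, condition on the entries of $a$. Where $\ell$ is a unit, the
entry of $1+\ell r$ is uniform, so $J_\fm$ has the same law as before. Where
$\ell$ is not a unit, $J_\fm=(1)$. The second case occurs exactly when $\fm$ has
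characteristic $p>B$ and contains $y-b_p$, where $b_p:=a+P^{-1}\bmod p$. In the
idealized view, the $b_p\in\F_p$ are independent and uniform.

\medskip
\noindent{\bf Step 3: Reduce to independent bits.}
For each prime $p$ with $B<p\leq2^T$ and each $b\in\F_p$, let $\cL_{p,b}$ be the
set of small maximal ideals containing $(p,y-b)$. These sets are disjoint. Let
$E_{p,b}$ be the indicator of the event that $J_\fm=(1)$ for all
$\fm\in\cL_{p,b}$.

For $e=1$ these bits are independent, with mean
\[ \pi_p=\prod_{j\geq1,\;p^j\leq2^T}(1-p^{-j})^{I_j}, \]
where $I_j\leq p^j/j$ is the number of monic irreducible polynomials of degree
$j$ over $\F_p$. The factor with $j=1$ gives $\pi_p\leq1/2$. Since
$1-t\geq\exp(-2t)$ on $[0,1/2]$, we also have
\[ \pi_p\geq\exp\Bigl(-2\sum_{j\leq T}\frac1j\Bigr)\geq\frac1{8T^2}. \]
For $e=0$, the bits have the law obtained from this one by overwriting
$E_{p,b_p}$ with $1$ for every $p$.

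Given the bits, the view has the same conditional law in both cases. Its parts
on the different $\cL_{p,b}$ are independent, the law of each depends only on
$E_{p,b}$, and the rest of the view is independent of all of them. So we may
sample in advance the rest of the view and both conditional versions of every
part. Each input of the circuit then becomes a constant, a bit $E_{p,b}$, or its
negation. By averaging over the advance samples, some circuit of the same size
and depth distinguishes the two laws of $(E_{p,b})$ with advantage $1-o(1)$.
This contradicts the following lemma, applied with one block for each $p$. \qed

\begin{lemma}
\label{lemma:plant}
Consider independent random bits, arranged in at most $2^T$ blocks of size at
least $B$. Suppose the bits in each block have a common mean
$\pi\in[\frac1{8T^2},\frac12]$, which may depend on the block. Choose one
position in each block, uniformly and independently, and overwrite its bit with
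$1$. Then the output of any circuit of depth $k+2$ and size at most $2^{T^6}$
changes with probability $o(1)$.
\end{lemma}

\noindent{\bf Proof:}
By theorem \ref{thm:switch} in the appendix, there is a $\theta=T^{-O(k)}$ such
that a $\theta$-random restriction turns any such circuit into a decision tree
of depth at most $T$, except with probability $2^{-T}$. Since $\gamma$ is small,
we may assume $\theta B\geq T^4$.

We generate the bits in three stages.
\begin{itemize}
\item[(i)] Declare each position {\bf active} with probability
$\lambda:=2\pi/(1-\theta+2\theta\pi)\in[2\pi,1]$, and set the other positions to
$0$.
\item[(ii)] Apply a $\theta$-random restriction to the active positions. Call
the positions left unset {\bf stars}.
\item[(iii)] Set each star to $1$ with probability $\pi$, and to $0$ otherwise.
\end{itemize}
A bit equals $1$ with probability $\lambda(\frac{1-\theta}2+\theta\pi)=\pi$. This
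is also its probability of being $1$ given that it is a star. So the bits have
the required law and are independent of the set of stars.

In each block, choose the position to overwrite uniformly among the stars, or
uniformly in the whole block if there are none. By symmetry, these positions are
uniform and independent. They are also independent of the bits, as required.

A position is a star with probability $\lambda\theta\geq\theta/(4T^2)$. By
Chernoff's bound, every block has at least $\theta B/(8T^2)\geq T^2/8$ stars,
except with probability $2^T\exp(-T^2/32)$. Suppose this holds and that stage
(ii) produced a decision tree of depth at most $T$. On the values chosen in
stage (iii), the tree reads at most $T$ stars. Each of these is overwritten with
probability at most $8/T^2$, and if none is overwritten then the output is
unchanged. The total probability of a change is thus at most
$2^{-T}+2^T\exp(-T^2/32)+8/T$. \qed

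\subsection{The Proof of Theorem \ref{main:ma}}

We will show that Merlin's message can only help Arthur at a few primes, and
then build an infeasible system which looks feasible at those primes. Take
$k=1$, and keep $B$ and $P$ as above. With seeds $a\in\Z$ and $u_1,u_2\in\Z[x]$,
let
\[ \ell:=P(x-a)-1,\qquad F:=(\ell u_1,\ell u_2). \]
This system always has the root $a+1/P$. Suppose a protocol of cost $T$ exists.

\medskip
\noindent{\bf Step 1: Replace the witness by a local condition.}
Some fixed witness $w$ works for $F$ with probability at least $2^{-T}$. Let
$\alpha(F)$ be the acceptance probability with this witness, and put $j:=10T$.
Then $\E\alpha^j\geq2^{-T}(2/3)^j$. By Jensen's inequality,
\begin{equation}
\label{eq:moment}
\frac{\E\alpha^{j+1}}{\E\alpha^j}\geq(\E\alpha^j)^{1/j}\geq
\frac23\cdot2^{-1/10}>0.62.
\end{equation}

A {\bf transcript} consists of a string $\rho$ and the answers received by
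$\mathcal{T}_{w,\rho}$. Along any run, the product of the sizes of the queried
rings is at most $2^T$. So each test has at most $2^T$ possible answer
sequences, and there are at most $2^{2T}$ transcripts. Let $\tau$ range over the
$j$-tuples of accepting transcripts. We also write $\tau$ for the event that all
the answers in $\tau$ are correct for $F$. Then
\[ \E\alpha^j=2^{-jT}\sum_\tau\Pr[\tau],\qquad
\E\alpha^{j+1}=2^{-jT}\sum_\tau\Pr[\tau]\;\E[\alpha\mid\tau]. \]
The tuples with $\Pr[\tau]<2^{-2jT}$ contribute at most
$2^{-jT}\leq0.01\,\E\alpha^j$ to either expression. So (\ref{eq:moment}) gives a
tuple $\tau$ with
\begin{equation}
\label{eq:tau}
\Pr[\tau]\geq2^{-20T^2}\qquad\text{and}\qquad\E[\alpha(F)\mid\tau]\geq0.6.
\end{equation}

\noindent{\bf Step 2: Construct infeasible systems satisfying $\tau$.}
The event $\tau$ depends on a fixed set of at most $jT$ entries of the view. Let
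$S$ consist of the characteristics of these entries and all primes up to $B$.
Put $Q:=\prod_{p\in S}p^T$, so that $\log Q\leq10T^4+2BT\leq N$. With new seeds
$v_1,v_2\in\Z[x]$, let
\[ F':=(\ell u_1+Qv_1,\;\ell u_2+Qv_2). \]
The systems $F$ and $F'$ have the same entries in every characteristic from $S$.
So $\tau$ holds for $F'$ iff it holds for $F$. By (\ref{eq:miss}), $F'$ has a
complex root with probability at most $(N+1)2^{-N}$, which is $o(\Pr[\tau])$.
Soundness therefore gives
\begin{equation}
\label{eq:sound}
\E[\alpha(F')\mid\tau]\leq\tfrac13+o(1).
\end{equation}

\noindent{\bf Step 3: Compare the two systems.}
For fixed $\rho$, the event ``$\tau$ holds and $\mathcal{T}_{w,\rho}$ accepts''
is decided, for either system, by a tree which reads $O(T^2)$ entries of the
seeds. Such a tree has $2^{O(T^6)}$ leaves. Apply part (1) of theorem
\ref{thm:random} to each leaf. It shows that passing to the idealized views
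changes the probability of this event, and that of $\tau$, by at most
$2^{-N/4}=o(\Pr[\tau])$. So (\ref{eq:tau}) and (\ref{eq:sound}) give the same
bounds, up to $o(1)$, on the conditional expectations for the idealized views.

In the idealized views, entries in different characteristics are independent,
and $\tau$ concerns only characteristics in $S$. Outside $S$, all entries of
$F'$ are independent and uniform, because $Q$ is a unit. Given the entries of
$a$, the same is true of $F$, except at one maximal ideal $(p,x-b_p)$ for each
$p$. Here the $b_p\in\F_p$ are independent and uniform, and $p>B$.

We can therefore couple the two views so that they agree away from these
exceptional ideals, with the $b_p$ for $p\notin S$ independent of the view of
$F'$. A test run on $F'$ reads at most $T$ entries, so it meets an exceptional
ideal with probability at most $T/B$. The two conditional expectations thus
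differ by at most $T/B=o(1)$. This contradicts (\ref{eq:tau}) and
(\ref{eq:sound}). \qed

\subsection{The Proof of Corollary \ref{cor:oracle}}

Encode a finite ring by the orders of the generators in a cyclic decomposition
of its additive group, together with its structure constants. A query to the
oracle then has length at least $\log|A|$. Enumerate the polynomial-time
machines of the relevant type, and treat them one at a time.

Given a machine, choose a large $s$ for which $F_s$ is still undefined. Fix
arbitrarily the finitely many other undefined instances which the machine could
query on input $1^s$. As a function of $F_s$, the machine is now a black-box
algorithm of cost $s^{O(1)}$. By the theorems above, it is wrong (or violates
its promise) on some instance of scale $2^s$. Let $F_s$ be that instance. \qed

\section{Appendix: Background on Bounded-Depth Circuits and the Proof of Theorem
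\ref{thm:random}}

We use three known results. A random string of bits is {\bf $K$-wise
independent} if any $K$ of its bits are uniformly distributed. A {\bf
$\theta$-random restriction} independently leaves each variable unset with
probability $\theta$, and otherwise gives it a uniform value.

\begin{thm}
\label{thm:fool}
{\rm(\cite{braverman,tal}; see also \cite{hs})}
There is an absolute constant $C$ with the following property. Let a circuit
have depth $d$ and size at most $S\geq2$, let $0<\eta\leq1/2$, and let
$K\geq(C\log(S/\eta))^{Cd}$. Then the circuit accepts a $K$-wise independent
string and a uniform string with probabilities which differ by at most $\eta$.
\qed
\end{thm}

\begin{thm}
\label{thm:agm}
{\rm\cite{agm}}
Suppose any $K$ bits of a random string of length $M$ are within statistical
distance $\eta$ of uniform. Then the string is within statistical distance
$2M^K\eta$ of a $K$-wise independent string. \qed
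\end{thm}

\begin{thm}
\label{thm:switch}
{\rm(\cite{hastad,lmn}; see also \cite[Sec.\ 4.5]{odonnell})}
There is an absolute constant $C$ with the following property. Let a circuit
have depth $d$ and size at most $S$, let $t\geq1$, and let
$\theta=(C(t+\log S))^{-d}$. Then, with probability at least $1-2^{-t}$, a
$\theta$-random restriction of the circuit is computed by a decision tree of
depth at most $t$. \qed
\end{thm}

\subsection*{The Proof of Theorem \ref{thm:random}}

Put $K:=\lfloor\sqrt N\rfloor$.

\medskip
\noindent{\bf Proof of Part (1):}
Consider one seed $r\in R$ and at most $K$ distinct small maximal ideals of $R$.
By the Chinese Remainder Theorem, $R$ maps onto the product $A$ of the
corresponding rings $R/\fm^T$. We have $|A|\leq2^{KT^4}\leq2^{N/4}$.

Let $A_i$ be the additive subgroup of $A$ generated by the monomials of total
degree at most $i$. If $A_i=A_{i+1}$, then $A_i$ contains $1$ and is closed
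under multiplication by the variables, so $A_i=A$. Every strict inclusion at
least doubles the order. Hence the monomials of degree at most $N/4$ generate
$A$ as a group.

If the coefficients of $r$ were exactly uniform modulo $|A|$, then the image of
$r$ would be the image of a uniform element under a surjective homomorphism onto
$A$, and hence uniform. There are at most $N^2$ coefficients, and each is within
$|A|2^{-N}$ of uniform modulo $|A|$. Summing over the seven seeds, the
statistical distance is at most $7N^22^{-3N/4}\leq2^{-N/2}$. \qed

\medskip
\noindent{\bf Proof of Part (2):}
The entries range over sets whose sizes need not be powers of $2$, so we first
encode them by bits. Put $L:=T^4+10T$. For an entry with value set $\Omega$,
partition $\{0,1\}^L$ into sets $W_\omega$ $(\omega\in\Omega)$, each of size
$\lfloor2^L/|\Omega|\rfloor$, and a remainder $W_*$. The remainder has density
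$\beta\leq2^{-10T}$.

Encode the value $\omega$ as a uniform element of $W_*$ with probability
$\beta$, and as a uniform element of $W_\omega$ otherwise. Do this independently
for all entries. A uniform value is then encoded as an exactly uniform string.
So $U$ becomes a uniform string, of length $M\leq7\cdot2^{3T}L$. By part (1),
any $K$ bits of the encoding of $X$ are within $2^{-N/2}$ of uniform. By theorem
\ref{thm:agm}, that encoding is within
\[ 2M^K2^{-N/2}=2^{O(T\sqrt N)-N/2}\leq2^{-N/4} \]
of a $K$-wise independent string.

Now replace each input ``this entry equals $\omega$'' of the given circuit by a
disjunctive normal form for membership in $W_\omega$. This gives a circuit on
bits, of depth at most $k+6$ and size at most $2^{T^8}$. For any table, its
output on the encoding equals the original output unless some entry is encoded
in $W_*$. The latter has probability at most $7\cdot2^{-7T}$.

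Finally, apply theorem \ref{thm:fool} with $\eta=2^{-5T}$. It requires
$K\geq T^{O(k)}$, with an absolute implied constant, and this holds once
$\gamma$ is a small enough absolute constant. The two acceptance probabilities
therefore differ by at most
\[ 2^{-5T}+2^{-N/4}+14\cdot2^{-7T}\leq2^{-4T}. \]
\qed

\end{document}
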